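\documentclass{amsart}
\usepackage{amssymb,amsmath,latexsym}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\del}{\backslash}
\newcommand{\cl}{\operatorname{cl}}

\title[Intertwining connectivity: a short proof]
{Intertwining connectivity in matroids:\\ a short proof with the sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Suppose that, in a matroid, the connectivity between $Q$ and $R$ is $k\geq 1$
and the connectivity between $S$ and $T$ is $\ell\geq 1$. We show that all but
at most $2k\ell-k-\ell$ of the elements outside these four sets can be deleted
or contracted without changing either connectivity. This gives a short proof,
directly from submodularity, of a theorem of Chen and Whittle, and confirms
their conjecture on the best possible bound.
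\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a finite matroid on a set $E$, with rank function $r$ and
connectivity function $\lambda_M(X):=r(X)+r(E-X)-r(E)$. Two disjoint sets
$Q,R\subseteq E$ have {\sl connectivity}
\[
\kappa_M(Q,R):=\min\{\lambda_M(X): Q\subseteq X\subseteq E-R\}.
\]

Our result is the following.

\begin{thm}\label{main}
Let $Q,R,S,T\subseteq E$ satisfy $Q\cap R=S\cap T=\emptyset$. Put
$k:=\kappa_M(Q,R)$, $\ell:=\kappa_M(S,T)$ and $F:=E-(Q\cup R\cup S\cup T)$.
Then, with at most $\max\{0,2k\ell-k-\ell\}$ exceptions, every $e\in F$
satisfies at least one of
\begin{itemize}
\item[(i)] $\kappa_{M\del e}(Q,R)=k$ and $\kappa_{M\del e}(S,T)=\ell$;
\item[(ii)] $\kappa_{M/e}(Q,R)=k$ and $\kappa_{M/e}(S,T)=\ell$.
\end{itemize}
In particular, such an element exists whenever
$|F|\geq c(k,\ell):=\max\{1,2k\ell-k-\ell+1\}$.
\end{thm}

Geelen conjectured that some function $c$ has this last property. Huynh and
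van Zwam \cite{HZ} proved this for a class containing the representable
matroids. Chen and Whittle \cite{CW} proved it for all matroids, with
$c(k,\ell)=(2\ell+1)2^{2k+1}$, and Lee and Oum \cite{LO} adapted their argument
to vertex-minors. Chen and Whittle also observed that the
$(k+1)\times(\ell+1)$ grid has $2k\ell-k-\ell$ exceptional elements, and
conjectured that it is extremal. Theorem~\ref{main} proves their conjecture.

The proof in \cite{CW} combines Tutte's Linking Theorem \cite{Tutte}, two
results of \cite{HZ}, a reduction to the case $|S|=|T|=\ell$ by a lemma of
Geelen, Gerards and Whittle \cite{GGW}, and a repeated halving of a sequence of
nested separations. We keep the nested separations, which we construct
directly, and replace the rest by one count. Each exceptional element is
labelled by two small integers, and no two elements receive the same label. In
the grid, these integers are essentially the diagonal coordinates of an edge.

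\section{Proof of Theorem \ref{main}}

We write $\lambda$ for $\lambda_M$, and $X+e$ for $X\cup\{e\}$. The function
$\lambda$ is non-negative, invariant under complementation, and submodular:
$\lambda(X\cap Y)+\lambda(X\cup Y)\leq\lambda(X)+\lambda(Y)$. Consequently
\begin{equation}\label{triangle}
\lambda(X\cup Y)\leq\lambda(X)+\lambda(Y)
\quad\text{and}\quad
\lambda(X-Y)\leq\lambda(X)+\lambda(Y).
\end{equation}

In the four lemmas below, $(Q,R)$ is any pair of disjoint subsets of $E$, and
$k=\kappa_M(Q,R)$. A set $A$ is {\sl $(Q,R)$-tight} if
$Q\subseteq A\subseteq E-R$ and $\lambda(A)=k$.

\begin{lem}\label{uncross}
If $A$ is $(Q,R)$-tight and $X\subseteq E-R$, then
$\lambda(X\cap A)\leq\lambda(X)$. If $X$ is also $(Q,R)$-tight, then so are
$X\cap A$ and $X\cup A$.
\end{lem}

\begin{proof}
Since $Q\subseteq X\cup A\subseteq E-R$, we have
$\lambda(X\cup A)\geq k=\lambda(A)$, and submodularity gives the first
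statement. If $X$ is tight, then $\lambda(X\cap A)$ and $\lambda(X\cup A)$ are
each at least $k$, and their sum is at most $2k$.
\end{proof}

For $e\in E$ and a partition $(A,B)$ of $E-\{e\}$, in which we allow empty
parts, the definition of $\lambda$ gives
\begin{equation}\label{step}
\lambda(A+e)-\lambda(A)=\bigl(r(A+e)-r(A)\bigr)-\bigl(r(B+e)-r(B)\bigr).
\end{equation}
Call $(A,B)$ a {\sl $(Q,R)$-split at $e$} if both $A$ and $A+e$ are
$(Q,R)$-tight. Equivalently, $Q\subseteq A$, $R\subseteq B$ and
$\lambda(A)=\lambda(B)=k$, so $(B,A)$ is then an $(R,Q)$-split at $e$. By
\eqref{step}, a split is of one of two {\sl types}: a {\sl guts split}, with
$e\in\cl(A)\cap\cl(B)$, or a {\sl coguts split}, with
$e\notin\cl(A)\cup\cl(B)$.

\begin{lem}\label{corner}
If $(A,B)$ and $(C,D)$ are splits at $e$ of opposite types, possibly for
different pairs of sets, then $\lambda((A\cap C)+e)=\lambda(A\cap C)+1$. Hence
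all $(Q,R)$-splits at $e$ have the same type.
\end{lem}

\begin{proof}
One of $A,C$ does not span $e$, and one of $B,D$ does. So $A\cap C$ does not
span $e$, while $B\cup D$ does. Now apply \eqref{step} to the partition
$(A\cap C,B\cup D)$. If both splits were $(Q,R)$-splits, then $A\cap C$ and
$(A\cap C)+e$ would both be tight by Lemma~\ref{uncross}, a contradiction.
\end{proof}

The next lemma is the standard way in which splits arise; compare
\cite[Section~2]{HZ}.

\begin{lem}\label{exists}
Let $e\in E-(Q\cup R)$. If $\kappa_{M/e}(Q,R)\neq k$, then there is a guts
$(Q,R)$-split at $e$. If $\kappa_{M\del e}(Q,R)\neq k$, then there is a coguts
$(Q,R)$-split at $e$.
\end{lem}

\begin{proof}
Let $N$ be $M/e$ or $M\del e$. For any partition $(A,B)$ of $E-\{e\}$,
\begin{align*}
\lambda(A)-\lambda_{M/e}(A)&=r(\{e\})-\bigl(r(A+e)-r(A)\bigr),\\
\lambda(A)-\lambda_{M\del e}(A)
 &=\bigl(r(B+e)-r(B)\bigr)-\bigl(r(E)-r(E-\{e\})\bigr).
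\end{align*}
Thus $\lambda(A)-\lambda_N(A)$ is $0$ or $1$. The value $1$ requires
$e\in\cl(A)$ if $N=M/e$, and $e\notin\cl(B)$ if $N=M\del e$. The same holds
with $A$ and $B$ interchanged. In particular, $\kappa_N(Q,R)\leq k$. If this
inequality is strict, choose $(A,B)$ with $Q\subseteq A$, $R\subseteq B$ and
$\lambda_N(A)=\lambda_N(B)<k$. As $\lambda(A),\lambda(B)\geq k$, we get
$\lambda(A)=\lambda(B)=k=\lambda_N(A)+1$. So $(A,B)$ is a split of the required
type.
\end{proof}

We also need a version of \cite[Theorem~3.4]{HZ}.

\begin{lem}\label{chain}
Suppose that there is a $(Q,R)$-split at each element of a set $F_0$. Then we
can choose a $(Q,R)$-split $(A_e,B_e)$ at each $e\in F_0$ so that, for distinct
$e,f\in F_0$, either $A_e+e\subseteq A_f$ or $A_f+f\subseteq A_e$.
\end{lem}

\begin{proof}
Fix a maximal chain of $(Q,R)$-tight sets. By Lemma~\ref{uncross}, it begins
with the intersection of all the tight sets and ends with their union. So, if
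$(A,B)$ is a split at $e\in F_0$, the chain has consecutive members
$X\subset Y$ with $e\in Y-X$. The sets $X\cup(A\cap Y)$ and
$X\cup((A+e)\cap Y)$ are tight, lie between $X$ and $Y$, and differ exactly in
$e$. By maximality they are $X$ and $Y$. Hence $Y=X+e$, and we take $A_e:=X$
and $B_e:=E-Y$. Distinct elements correspond to distinct steps of the chain, and
the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F_0$ consist of the elements of $F$ that satisfy neither (i) nor (ii), and
let $e\in F_0$. By Lemma~\ref{exists}, there is a guts split at $e$ for one of
the pairs $(Q,R)$, $(S,T)$, and a coguts split at $e$ for one of them. By
Lemma~\ref{corner}, it follows that both pairs have splits at $e$, and that
every $(Q,R)$-split at $e$ is opposite in type to every $(S,T)$-split at $e$.

Use Lemma~\ref{chain} to choose $(Q,R)$-splits $(A_e,B_e)$ and $(S,T)$-splits
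$(C_e,D_e)$ for all $e\in F_0$. Give $e$ the label $(p_e,q_e)$, where
\[
p_e:=\lambda(A_e\cap C_e)\quad\text{and}\quad q_e:=\lambda(A_e\cap D_e).
\]
By Lemma~\ref{corner},
\begin{equation}\label{plusone}
\lambda((A_e\cap C_e)+e)=p_e+1\quad\text{and}\quad
\lambda((A_e\cap D_e)+e)=q_e+1.
\end{equation}

First we show that distinct elements $e,f\in F_0$ have distinct labels. We may
assume that $A_e+e\subseteq A_f$. Suppose that $C_e+e\subseteq C_f$. The set
$A_f\cap C_f$ avoids both $R$ and $T$. So, by Lemma~\ref{uncross}, intersecting
it with $A_e+e$ and then with $C_e+e$ does not increase $\lambda$. The
resulting set is $(A_e\cap C_e)+e$, whence $p_e+1\leq p_f$. Otherwise
$C_f+f\subseteq C_e$, and taking complements gives $D_e+e\subseteq D_f$. The
same argument, with $(T,S)$ in place of $(S,T)$, now gives $q_e+1\leq q_f$.

It remains to count the possible labels. Fix $e\in F_0$, drop the subscripts,
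and put $U:=(A+e)\cup(C+e)$. Submodularity and \eqref{plusone} give
$\lambda(U)\leq k+\ell-(p+1)$. By \eqref{triangle} and \eqref{plusone},
\begin{align*}
k&=\lambda((A\cap C)\cup(A\cap D))\leq p+q,\\
q+1&=\lambda(U-C)\leq\lambda(U)+\ell\leq k+2\ell-p-1,\\
q+1&=\lambda((A+e)-(A\cap C))\leq k+p,\\
p+1&=\lambda((A+e)-(A\cap D))\leq k+q.
\end{align*}
In terms of $x:=p+q-k+1$ and $y:=p-q+k$, these four inequalities say that
\[
1\leq x\leq 2\ell-1\quad\text{and}\quad 1\leq y\leq 2k-1.
\]
Moreover, $(x,y)$ determines $(p,q)$, and $x+y=2p+1$ is odd. If $k=0$ or
$\ell=0$, there are no such pairs $(x,y)$, so $F_0=\emptyset$. Otherwise there
are $\ell(k-1)$ pairs with $x$ odd and $(\ell-1)k$ pairs with $x$ even.
Therefore $|F_0|\leq 2k\ell-k-\ell$.
\end{proof}

\section{Acknowledgments}

The use of nested separations for this problem is due to Huynh and van Zwam
\cite{HZ}. The idea of comparing a nested sequence for $(Q,R)$ with one for
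$(S,T)$, and of exploiting the opposite behaviour of an element in the two, is
taken from Chen and Whittle \cite{CW}. The labelling is modelled on
Seidenberg's proof \cite{Seidenberg} of the Erd\H{o}s--Szekeres theorem on
monotone subsequences. The work of Xu and Han \cite{XH} on networks with two
source--sink pairs suggested looking along the diagonals of the grid.

\end{document}
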